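# A short proof of the Pastur–Shcherbina Szegő-type theorem, with a bounded remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be the one-dimensional Anderson model. Pastur and Shcherbina proved a central limit theorem for $\operatorname{Tr}\varphi(a(H)_\Lambda)$, with two formulas for the variance and a criterion for its positivity. We derive all of this from one elementary trace-norm inequality. The inequality shows that the trace equals its volume term, plus a sum of stationary martingale differences, plus a uniformly bounded error. The proof needs less smoothness than the original. As complements, we recover the almost sure central limit theorem and prove that the variance of the thermal Rényi entropy is positive for every non-degenerate bounded single-site law.

## 1. The theorem

Let $\mu$ be a compactly supported probability measure on $\mathbb R$, and let $V=(V_j)\in(\operatorname{supp}\mu)^{\mathbb Z}$ be i.i.d. with law $\mu$. On $\ell^2(\mathbb Z)$ put
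$$(Hu)_j=-u_{j+1}-u_{j-1}+V_ju_j .$$
Since $\|H-V\|=2$, the spectrum of $H$ lies in $K=\operatorname{supp}\mu+[-2,2]$. It equals $K$ almost surely [PF], a fact we need only to match our statement with that of [PS].

Throughout, $\Lambda\subset\mathbb Z$ is a finite interval, $L=|\Lambda|$, and $X_\Lambda=(X_{jk})_{j,k\in\Lambda}$.

Let $\mathcal W$ be the class of real functions $f(x)=\int e^{itx}\hat f(t)\,dt$ with $\int(1+|t|)|\hat f(t)|\,dt<\infty$. For such $f$ put
$$\kappa_f=\int|t|\,|\hat f(t)|\,dt .$$
Fix $a,\varphi,\gamma\in\mathcal W$ with $\gamma=\varphi\circ a$ on $K$. Define
$$Y_j=\gamma(H)_{jj},\qquad m=\mathbf EY_0=\int\gamma\,dN_H,\qquad C_l=\operatorname{Cov}(Y_0,Y_l),$$
$$\Sigma_\Lambda=L^{-1/2}\big(\operatorname{Tr}\varphi(a(H)_\Lambda)-Lm\big),$$
where $N_H$ is the integrated density of states. Let $\mathcal F_k$ be the $\sigma$-algebra generated by $(V_j)_{j\ge k}$, and set
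$$A_k=V_k\int_0^1\gamma'(H|_{V_k\to uV_k})_{kk}\,du,\qquad D_k=\mathbf E[A_k|\mathcal F_k]-\mathbf E[A_k|\mathcal F_{k+1}],\qquad \sigma^2=\mathbf ED_0^2 .$$

**Theorem 1.**

**(a)** For every $\Lambda$, almost surely,
$$\Big|\operatorname{Tr}\varphi(a(H)_\Lambda)-Lm-\sum_{k\in\Lambda}D_k\Big|\le 8\kappa_a\kappa_\varphi+16\kappa_\gamma .$$

**(b)** The series $\sum_l C_l$ converges absolutely, and
$$\lim_{L\to\infty}\mathbf E\Sigma_\Lambda^2=\sigma^2=\sum_{l\in\mathbb Z}C_l=\mathbf E\operatorname{Var}\big(\mathbf E[A_0|\mathcal F_0]\,\big|\,\mathcal F_1\big).$$

**(c)** As $L\to\infty$, $\Sigma_\Lambda$ converges in distribution to $N(0,\sigma^2)$.

**(d)** If $\mu$ is not a point mass and $\gamma$ is monotone and non-constant on $K$, then $\sigma^2>0$. Hence $\mathbf P(\sigma^{-1}\Sigma_\Lambda\in\Delta)\to\Phi(\Delta)$ for every interval $\Delta$, where $\Phi$ is the standard Gaussian law.

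Parts (b)–(d) are the main theorem of Pastur and Shcherbina [PS, Theorem 2.1]. Our $a,\varphi,\gamma$ are the extensions to $\mathbb R$ in their statement. They require $\int(1+|t|^\theta)|\hat f|<\infty$ for some $\theta>1$, whereas $\theta=1$ suffices here. Non-degeneracy of $\mu$ is necessary in (d) and is also assumed in their proof.

### Previous work

Reznikova [R] proved a central limit theorem for the eigenvalue counting function. Kirsch and Pastur [KP] treated $a(x)=x$ with $\varphi$ a resolvent or a logarithm.

The only proof of the full statement (b)–(d) that I know is that of [PS]. It uses five lemmas:

1. a Combes–Thomas bound for $e^{itH}$;
2. off-diagonal decay of $a(H)$;
3. a comparison of traces;
4. a locality estimate for $\gamma(H)_{00}$;
5. convergence of finite-volume martingale differences.

It then applies the Ibragimov–Linnik central limit theorem for functions of mixing sequences.

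Later work concerns $\operatorname{Tr}f(H_\Lambda)$, centred at its expectation. Grinshpon and White [GW] treated polynomial $f$ on $\mathbb Z^d$, using path counting and a central limit theorem for $m$-dependent fields. Dolai [D] extended their theorem to $C^1$ functions with polynomially bounded derivative, using polynomial approximation and martingale variance bounds. He proved positivity for $f$ strictly monotone on an interval containing the spectrum. These results allow higher dimensions and unbounded potentials, which I do not treat. They do not cover a general symbol $a$.

### What is new

The main new step is the direct proof of (a), which replaces all five lemmas and the mixing theorem. We need no decay estimate for matrix elements, no polynomial approximation and no limit of finite-volume martingales. Because the error in (a) is bounded, positivity of the variance reduces to comparing two constant potentials. This works even if $K$ has gaps and $\gamma'$ vanishes on $K$.

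The case $\theta=1$ is obtained for every $\mu$. In [PS] it is mentioned only as a consequence of localization bounds for regular $\mu$.

The individual tools are classical. Lemma 2 is familiar from the theory of Krein's trace formula [Y]. Martingale approximation is due to Gordin [G], and the construction by summing projections to Hannan [Ha] and Heyde [He]. The variable $D_0$ appears in the variance formula of [PS]. The product in Step 4 is McLeish's [M].

We prove what we need of each of these. Beyond elementary facts, the proof of Theorem 1 quotes only the mean ergodic theorem and Lévy's continuity theorem.

## 2. Proof of Theorem 1

Write $\|\cdot\|_1$ for the trace norm, and recall that $\sum_j|R_{jj}|\le\|R\|_1$.

**Lemma 2.** Let $f\in\mathcal W$, and let $X,W$ be bounded self-adjoint operators with $W$ of trace class. Then
$$\|f(X+W)-f(X)\|_1\le\kappa_f\|W\|_1, \tag{1}$$
$$\operatorname{Tr}\big(f(X+W)-f(X)\big)=\int_0^1\operatorname{Tr}\big(Wf'(X+uW)\big)\,du. \tag{2}$$

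*Proof.* Put $X_u=X+uW$. Duhamel's formula for $\frac{d}{du}e^{itX_u}$ gives
$$f(X+W)-f(X)=\int_{\mathbb R} it\hat f(t)\int_0^1\!\!\int_0^1 e^{istX_u}\,W\,e^{i(1-s)tX_u}\,ds\,du\,dt .$$
The innermost operator is continuous in trace norm. It has trace norm $\|W\|_1$ and trace $\operatorname{Tr}(We^{itX_u})$. Both claims follow. ∎

### Step 1. Cutting at the ends of $\Lambda$

For an operator $X$, let $\tilde X=X_\Lambda\oplus X_{\mathbb Z\setminus\Lambda}$ be $X$ with its two off-diagonal blocks deleted. The matrix $H-\tilde H$ has four non-zero entries, each equal to $-1$, so $\|H-\tilde H\|_1\le4$. Put $\tilde Y_j=\gamma(\tilde H)_{jj}$. By (1),
$$\sum_{j\in\mathbb Z}|Y_j-\tilde Y_j|\le4\kappa_\gamma . \tag{3}$$

Let $B=a(H)$. Since $a(\tilde H)$ is block diagonal, the two off-diagonal blocks of $B$ are those of $a(H)-a(\tilde H)$. So (1) gives $\|B-\tilde B\|_1\le8\kappa_a$. Applying (1) again gives $\|\varphi(B)-\varphi(\tilde B)\|_1\le8\kappa_a\kappa_\varphi$. Since $\varphi(B)=\gamma(H)$, summing the diagonal entries over $\Lambda$ yields
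$$\Big|\operatorname{Tr}\varphi(a(H)_\Lambda)-\sum_{j\in\Lambda}Y_j\Big|\le8\kappa_a\kappa_\varphi . \tag{4}$$

### Step 2. The martingale: proof of (a)

For $\Lambda=[p,q]$ define
$$Q_\Lambda Z=\mathbf E[Z|\mathcal F_p]-\mathbf E[Z|\mathcal F_{q+1}],\qquad Q_k=Q_{\{k\}} .$$
Then $Q_\Lambda=\sum_{k\in\Lambda}Q_k$. We use three immediate properties, the first two of which come from independence.

- If $Z$ does not depend on $(V_j)_{j\in\Lambda}$, then $Q_\Lambda Z=0$.
- If $Z$ depends only on $(V_j)_{j\in\Lambda}$, then $Q_\Lambda Z=Z-\mathbf EZ$.
- If $\sum_j|Z_j|\le c$ for a constant $c$, then $\sum_j|Q_\Lambda Z_j|\le2c$ and $\sum_jQ_\Lambda Z_j=Q_\Lambda\sum_jZ_j$.

Fix $k$ and let $Z_j=Y_j-\gamma(H|_{V_k\to0})_{jj}$. The subtracted term does not depend on $V_k$, so $Q_kZ_j=Q_kY_j$. Lemma 2, applied to this rank-one perturbation, gives $\sum_j|Z_j|\le\kappa_\gamma\overline V$ and $\sum_jZ_j=A_k$. Here $\overline V=\max\{|v|:v\in\operatorname{supp}\mu\}$. Therefore
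$$\sum_{j\in\mathbb Z}|Q_kY_j|\le2\kappa_\gamma\overline V,\qquad \sum_{j\in\mathbb Z}Q_kY_j=D_k . \tag{5}$$

Put $M_\Lambda=\sum_{k\in\Lambda}D_k$ and $T_\Lambda=\operatorname{Tr}\gamma(H_\Lambda)=\sum_{j\in\Lambda}\tilde Y_j$. Then
$$M_\Lambda=\sum_{j\in\mathbb Z}Q_\Lambda Y_j,\qquad T_\Lambda-\mathbf ET_\Lambda=\sum_{j\in\mathbb Z}Q_\Lambda\tilde Y_j .$$
The first identity is (5) summed over $k\in\Lambda$. The second holds because $\tilde Y_j$ depends only on the potential in $\Lambda$ when $j\in\Lambda$, and only on the potential outside $\Lambda$ when $j\notin\Lambda$. Subtracting and using (3), we get the key estimate
$$\boxed{\;|T_\Lambda-\mathbf ET_\Lambda-M_\Lambda|\le8\kappa_\gamma\quad\text{almost surely.}\;} \tag{6}$$

By (3), $\sum_{j\in\Lambda}Y_j-Lm$ differs from $T_\Lambda-\mathbf ET_\Lambda$ by at most $8\kappa_\gamma$. Together with (4) and (6), this proves (a).

### Step 3. The variance: proof of (b)

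The $Q_k$ are mutually orthogonal projections in $L^2$. Hence $\mathbf EM_\Lambda^2=L\sigma^2$, and (a) gives $\mathbf E\Sigma_\Lambda^2\to\sigma^2$. The conditional-variance formula is the definition of $\sigma^2$, rewritten with the tower property.

Next, $Z-\mathbf EZ=\sum_kQ_kZ$ for all $Z\in L^2$, because this holds for the dense set of $Z$ that depend on finitely many $V_j$. Put $\xi_j=Q_0Y_j$. By orthogonality and stationarity,
$$C_l=\sum_k\mathbf E[(Q_kY_0)(Q_kY_l)]=\sum_k\mathbf E[\xi_{-k}\,\xi_{l-k}] .$$
By (5), $\sum_j|\xi_j|$ is bounded. Therefore
$$\sum_l|C_l|\le\mathbf E\Big(\sum_j|\xi_j|\Big)^2<\infty,\qquad \sum_lC_l=\mathbf E\Big(\sum_j\xi_j\Big)^2=\mathbf ED_0^2=\sigma^2 .$$

### Step 4. The Gaussian limit: proof of (c)

Fix $t\in\mathbb R$. Each $D_k$ is $\mathcal F_k$-measurable and satisfies $\mathbf E[D_k|\mathcal F_{k+1}]=0$. Removing the factors one at a time from the left gives
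$$\mathbf E\prod_{k\in\Lambda}\Big(1+\frac{itD_k}{\sqrt L}\Big)=1 .$$
The $D_k$ are uniformly bounded and $\log(1+ix)=ix+x^2/2+O(|x|^3)$. So this identity reads
$$\mathbf E\exp\Big(\frac{itM_\Lambda}{\sqrt L}+\frac{t^2}{2L}\sum_{k\in\Lambda}D_k^2+O(L^{-1/2})\Big)=1 .$$
The averages $L^{-1}\sum_{k\in\Lambda}D_k^2$ are uniformly bounded. They tend to $\sigma^2$ in $L^2$ by the mean ergodic theorem for the i.i.d. shift. Hence $\mathbf Ee^{itM_\Lambda/\sqrt L}\to e^{-t^2\sigma^2/2}$. Lévy's theorem and (a) give (c).

### Step 5. Positivity: proof of (d)

Suppose $\sigma=0$. Then $M_\Lambda=0$ almost surely, and (6) becomes
$$|T_\Lambda-\mathbf ET_\Lambda|\le8\kappa_\gamma . \tag{7}$$
Since $T_\Lambda$ is a continuous function of $(V_j)_{j\in\Lambda}$, this holds at every point of $(\operatorname{supp}\mu)^\Lambda$.

Apply (7) to the constant potentials $w=\min\operatorname{supp}\mu$ and $v=\max\operatorname{supp}\mu$, where $w<v$. For the constant potential $v$, the eigenvalues of $H_\Lambda$ are $v-2\cos\frac{\pi k}{L+1}$, $1\le k\le L$, and likewise for $w$. Dividing by $L$ and letting $L\to\infty$, we get
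$$\int_0^\pi\big[\gamma(v-2\cos p)-\gamma(w-2\cos p)\big]\,dp=0 .$$

All arguments of $\gamma$ here lie in $K$. Say $\gamma$ is non-decreasing on $K$; the other case is symmetric. The integrand is continuous and non-negative, so $\gamma(v+x)=\gamma(w+x)$ for all $|x|\le2$.

If $-2\le x<y\le2$ and $y-x\le v-w$, then
$$\gamma(w+x)\le\gamma(w+y)\le\gamma(v+x)=\gamma(w+x).$$
So $\gamma$ is constant on $[w-2,w+2]$, and $\gamma(w-2)=\gamma(w+2)=\gamma(v+2)$. But $w-2=\min K$ and $v+2=\max K$. Hence $\gamma$ is constant on $K$, contrary to assumption. Theorem 1 is proved. ∎

## 3. Complements: the other two theorems of [PS]

Nothing in this section is needed for Theorem 1.

### 3.1. The almost sure central limit theorem

The following is [PS, Theorem 2.5], now with $\theta=1$. Given (6), the second-moment argument for independent summands (cf. Lacey and Philipp [LP]) applies directly.

**Corollary 3.** If $\sigma>0$, then almost surely, for every interval $\Delta$,
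$$\frac1{\log N}\sum_{n=1}^N\frac1n\mathbf 1_\Delta\big(\sigma^{-1}\Sigma_{[-n,n]}\big)\to\Phi(\Delta).$$

*Proof.* Write $T^\circ_\Lambda=T_\Lambda-\mathbf ET_\Lambda$ and $Z_n=T^\circ_{[-n,n]}/\sqrt{2n+1}$. By (3) and (4), $Z_n-\Sigma_{[-n,n]}=O(n^{-1/2})$ uniformly in $V$.

For $k<n$, the variable
$$R=\big(T^\circ_{[-n,-k-1]}+T^\circ_{[k+1,n]}\big)/\sqrt{2n+1}$$
is independent of $Z_k$. Since $M_\Lambda$ is additive in $\Lambda$, (6) gives $Z_n-R=(M_{[-k,k]}+O(1))/\sqrt{2n+1}$. Thus $\mathbf E|Z_n-R|\le C\sqrt{k/n}$. For bounded Lipschitz $f$ it follows that
$$|\operatorname{Cov}(f(Z_k),f(Z_n))|=|\operatorname{Cov}(f(Z_k),f(Z_n)-f(R))|\le C_f\sqrt{k/n}.$$
The final bound also holds trivially for $k=n$. Consequently
$$U_N=\frac1{\log N}\sum_{n\le N}\frac{f(Z_n)-\mathbf Ef(Z_n)}n$$
satisfies $\mathbf EU_N^2=O(1/\log N)$.

With $N_i=2^{i^2}$ we have $\sum_i\mathbf EU_{N_i}^2<\infty$, so $U_{N_i}\to0$ almost surely. For $N_i\le N<N_{i+1}$ we have $|U_N|\le|U_{N_i}|+O(1/i)$. Hence $U_N\to0$ almost surely.

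By Theorem 1(c), the logarithmic averages of $f(\Sigma_{[-n,n]})$ therefore converge almost surely to $\int f\,dN(0,\sigma^2)$. Apply this to the countably many bounded continuous piecewise linear functions with finitely many vertices, all rational. Approximating indicators of intervals from above and below finishes the proof. ∎

### 3.2. The Rényi entropy

For $\alpha,\beta>0$ and $E_F\in\mathbb R$, let
$$n_F(E)=\frac1{1+e^{\beta(E-E_F)}},\qquad r_\alpha(\lambda)=\frac{\log_2(\lambda^\alpha+(1-\lambda)^\alpha)}{1-\alpha},\qquad g=r_\alpha\circ n_F,$$
where $r_1$ is defined as the limit. Put $J=[-2-\overline V,2+\overline V]$. Using smooth cutoffs, choose $a,\varphi,\gamma\in\mathcal W$ that agree with $n_F,r_\alpha,g$ near $J,n_F(J),J$ respectively. Theorem 1(a)–(c) then applies to the entropy $\operatorname{Tr}r_\alpha(n_F(H)_\Lambda)$.

Theorem 2.3 of [PS] asserts $\sigma>0$ when $\mathbf EV_0=0$, $0\in\operatorname{supp}\mu$ and $E_F\in K$. The argument there uses that $g''$ has one sign on the spectrum. This fails for large $\beta$, because $g$ is a bell-shaped function of $\beta(E-E_F)$. The following argument is longer, but it covers all $\beta$ and removes the extra assumptions.

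**Proposition 4.** For these $a,\varphi,\gamma$, we have $\sigma>0$ whenever $\mu$ is not a point mass.

*Proof.* Put $x=\beta(E-E_F)$. Up to a non-zero real factor, $g'(E)$ equals $\tanh(\alpha x/2)-\tanh(x/2)$ if $\alpha\ne1$, and $x/\cosh^2(x/2)$ if $\alpha=1$. So $g'$ is meromorphic, and its poles are non-real and lie on the line $\operatorname{Re}E=E_F$. The poles nearest to $\mathbb R$ are
$$p=E_F+\frac{i\pi}{\beta\max(1,\alpha)}$$
and $\bar p$. Let $q$ be their order.

Suppose $\sigma=0$. Choose distinct $v,w\in\operatorname{supp}\mu$ with $w\ne E_F$. For finite $I\subset\mathbb Z$, let $H^I$ have potential $v$ on $I$ and $w$ elsewhere, and put
$$\tau(I)=\operatorname{Tr}\big(\gamma(H^I)-\gamma(H^\emptyset)\big).$$

*All $\tau(I)$ vanish.* By (3) and (7), with $\Lambda\uparrow\mathbb Z$, we have $|\tau(I)|\le24\kappa_\gamma$ for all $I$. As $n\to\infty$, $H^{I+n}\to H^\emptyset$ strongly. So (2) gives
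$$\tau(I\cup(I+n))-\tau(I+n)\to\tau(I).$$
Since $\tau(I+n)=\tau(I)$, we get $2\sup|\tau|\le\sup|\tau|$. Hence $\tau\equiv0$.

*Two impurities.* For $E\in\mathbb C\setminus J$ write $E=w-z-z^{-1}$ with $|z|<1$. Then
$$(H^\emptyset-E)^{-1}_{jk}=\frac{z^{|j-k|}}{z^{-1}-z}.$$
The finite determinant $d_I(E)=\det\big(1+(v-w)((H^\emptyset-E)^{-1})_I\big)$ has no zeros off $J$. It satisfies the standard identity [Y, Chapter 8]
$$d_I'/d_I=\operatorname{Tr}\big((E-H^I)^{-1}-(E-H^\emptyset)^{-1}\big).$$
With $s=(v-w)/(z^{-1}-z)$ and $r=s/(1+s)$, we have
$$d_{\{0\}}=1+s,\qquad d_{\{0,n\}}=(1+s)^2(1-r^2z^{2n}).$$

Let $\Gamma$ be a thin rectangle around $J$, with all poles of $g'$ outside it. On and outside $\Gamma$, the function $r$ is bounded and $|z|$ is bounded away from $1$. For large $n$, Cauchy's formula and an integration by parts give
$$0=\tau(\{0,n\})-2\tau(\{0\})=-\frac1{2\pi i}\oint_\Gamma g'(E)\log(1-r^2z^{2n})\,dE . \tag{8}$$

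*Large $n$.* We have $|z|+|z|^{-1}=\frac12(|E-w-2|+|E-w+2|)$. So $|z|$ strictly decreases as $E$ moves vertically away from $\mathbb R$.

Put $\zeta=z(p)$. Expand $\Gamma$ to a large ellipse $|z|=\rho<|\zeta|$ that avoids the poles. This ellipse, and the finitely many poles crossed other than $p$ and $\bar p$, contribute $o(|\zeta|^{2n})$ to (8).

Since $\log(1-r^2z^{2n})=-r^2z^{2n}+O(|z|^{4n})$, the residue at $p$ is $(c+o(1))\,n^{q-1}\zeta^{2n}$. Here $c\ne0$, because $r(p)\ne0$ and $z'(p)\ne0$. The residue at $\bar p$ is the complex conjugate. Thus (8) forces $\operatorname{Re}c_n\to0$, where $c_n=ce^{2in\vartheta}$ and $\vartheta=\arg\zeta$.

Now $p-w=-\zeta-\zeta^{-1}$ is neither real nor purely imaginary, so $\sin2\vartheta\ne0$. The identity
$$\operatorname{Re}c_{n+1}=\cos2\vartheta\,\operatorname{Re}c_n-\sin2\vartheta\,\operatorname{Im}c_n$$
then gives $\operatorname{Im}c_n\to0$ as well. This contradicts $|c_n|=|c|>0$. ∎
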